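\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{Graham's rearrangement conjecture by greedy repair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graham asked in 1971 whether the elements of any set $A\subseteq\F_p\setminus\{0\}$ can be listed so that no partial sum is repeated. We give a short proof that they can when $p$ is large and $|A|\leqslant p/(\log p)^6$. This range contains those of Bedert--Kravitz and Pham--Sauermann. The proof corrects a random ordering from left to right, and the only result it borrows from additive combinatorics is the Cauchy--Davenport theorem.
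\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
An ordering $a_1,\ldots,a_n$ of a finite set in an abelian group is called \emph{valid} when no two of the sums $a_1+\cdots+a_i$, for $1\leqslant i\leqslant n$, coincide. The following problem goes back to Graham; see also \cite{EG}.

\begin{conjecture}[\cite{graham}]\label{conj:main}
For each prime $p$, all sets of non-zero residues modulo $p$ admit valid orderings.
\end{conjecture}

Kravitz \cite{kravitz} verified this for $|A|\leqslant\log p/\log\log p$ by transferring the problem to the integers, and Sawin \cite{sawin} had found a similar bound. Bedert and Kravitz \cite{BK} used dissociated sets to reach $|A|\leqslant e^{c(\log p)^{1/4}}$, for any fixed $c>0$ and large $p$. Costa and Della Fiore \cite{CDF} raised the exponent to $1/3$, and a criterion of Kuang and Wang \cite{KW} gives another route through dissociated sets.

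Pham and Sauermann \cite{PS} handled the range $C_\alpha\leqslant|A|\leqslant p^{1-\alpha}$, for each $\alpha\in(0,1)$, by locally repairing a random ordering. Together with \cite{kravitz} and the work of Bedert, Buci\'c, Kravitz, Montgomery, and M\"uyesser \cite{BBKMM} on large sets, this settled Conjecture~\ref{conj:main} for all large primes. The repair method has since been adapted to other groups \cite{CDFL,KW,NTV}, and sufficiently large subsets of every finite group are now known to have valid orderings \cite{KW2}.

Our aim is to give a much simpler proof of the Bedert--Kravitz theorem. The argument yields a wider range at no extra cost.

\begin{theorem}\label{thm:main}
If $p$ is a sufficiently large prime and $A\subseteq\F_p\setminus\{0\}$ satisfies
$$|A|\leqslant\frac{p}{(\log p)^6},$$
then $A$ has a valid ordering.
\end{theorem}

For fixed $c,\alpha>0$ and large $p$, this bound exceeds both $e^{c(\log p)^{1/4}}$ and $p^{1-\alpha}$. So Theorem~\ref{thm:main} implies the main theorem of \cite{BK} and the rearrangement theorem of \cite{PS}. It gives no new cases of the conjecture; the contribution is the proof.

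The closest earlier work is \cite{PS}. From it we take the plan of repairing a random ordering locally, and the idea of estimating nested subset sums while a large part of the set stays unrevealed. What is new is the repair move and its analysis, which takes one extremal choice and two union bounds. We also need only a crude anti-concentration estimate, so we can avoid the random partitions and concentration inequalities of \cite{PS}. Unlike \cite{BK,CDF,KW}, we use no structural decomposition of $A$.

\subsection{Proof sketch and organization}
List $A$ at random as $x_1,\ldots,x_n$, and suppose that we have already rearranged $x_1,\ldots,x_t$ validly. We try to continue with
$$x_k,\ x_{t+1},\ x_{t+2},\ \ldots,\ x_{k-1}$$
for some $t<k\leqslant t+D$, where $D$ is about $6\log n$. If this works, then we have rearranged $x_1,\ldots,x_k$, and we repeat.

For almost every $t$, the new partial sums offered by the $D$ continuations are all different. If every continuation fails, then the ordering built so far has $D$ partial sums in a translate of a small set that depends only on $x_{t+1},\ldots,x_{t+D}$. Initial segments of an ordering are nested, so subtraction gives constraints on \emph{disjoint} sets of indices, and the probability bounds for these multiply. Moreover, our moves can produce at most $D$ initial segments of each size. One union bound therefore covers all possible histories, and we never have to track how one repair affects another. The few remaining values of $t$, which include those near $n$, are so rare that with high probability none of them needs a repair.

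This argument requires $n$ to be large, so Section~\ref{sec:bounded} first disposes of sets of bounded size. Section~\ref{sec:anti} contains the anti-concentration estimate. The repair is carried out in Section~\ref{sec:repair} and analyzed in Section~\ref{sec:random}. Section~\ref{sec:remarks} collects extensions and questions.

\section{Notation and parameters}

\begin{itemize}
\item Logarithms are natural, $[t]\vcentcolon=\{1,\ldots,t\}$, and $[0]\vcentcolon=\emptyset$. The notation $f\ll g$ means that $f\leqslant Cg$ for an absolute constant $C$.
\item An ordering is \emph{two-sided valid} if each of its proper nonempty intervals has non-zero sum. Such an ordering is valid.
\item We write $hS$ for the $h$-fold sumset $S+\cdots+S$. The Cauchy--Davenport theorem (see \cite{TV}) states that $|S+T|\geqslant\min(p,|S|+|T|-1)$ for nonempty $S,T\subseteq\F_p$. In particular, $|hS|\geqslant h(|S|-1)+1$ unless $hS=\F_p$.
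\item For $1\leqslant m<N\leqslant p$, let $q(N,m)$ be the maximum, over all $N$-element sets $B\subseteq\F_p$ and all $z\in\F_p$, of the probability that a uniformly random $m$-element subset of $B$ has sum $z$. Put
$$Q(N)\vcentcolon=\sum_{m=1}^{N-1}q(N,m).$$
\item In Sections~\ref{sec:repair} and~\ref{sec:random}, we take
$$n\vcentcolon=|A|,\qquad r\vcentcolon=\lceil3\log n\rceil,\qquad D\vcentcolon=2r+1.$$
There $n$ is large, and $o(1)$ denotes a quantity that tends to $0$ as $n\to\infty$, uniformly in $p$ and $A$.
\end{itemize}

\section{Sets of bounded size}\label{sec:bounded}

The next lemma and its proof are due to Kravitz \cite{kravitz}. We include the proof for completeness.

\begin{lemma}\label{lem:bounded}
If $A\subseteq\F_p\setminus\{0\}$ has size $n\geqslant1$ and $p>n^n$, then $A$ has a two-sided valid ordering.
\end{lemma}

\begin{proof}
Cut $(\mathbb{R}/\mathbb{Z})^n$ into $n^n$ half-open cubes of side $1/n$. Two of the $p$ points $(\lambda a/p)_{a\in A}$, for $\lambda\in\F_p$, lie in the same cube. Subtracting, we find $\lambda\neq0$ such that the elements $\lambda a$ are represented by integers in $(-p/n,p/n)$. A sum of some of these integers is divisible by $p$ only if it is zero.

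It thus suffices to show that each finite $B\subseteq\mathbb{Z}\setminus\{0\}$ has a two-sided valid ordering with the positive elements first. We induct on $|B|$, and we may assume that both signs occur. By negating and reversing if necessary, we may also assume that the sum $\sigma$ of $B$ is non-negative. Some positive $b\in B$ differs from $\sigma$, since a sole positive element would exceed $\sigma$. Put $b$ first and order $B\setminus\{b\}$ by induction. A nonempty interval that misses $b$ has non-zero sum, by induction or because $\sigma-b\neq0$. A proper interval containing $b$ either includes only positive elements or omits only negative ones, so its sum is positive.
\end{proof}

\section{Anti-concentration}\label{sec:anti}

We need to know that $Q(N)$ is small. We start with independent samples and use the level-set method of Hal\'asz \cite{halasz}. Sharper estimates are proved by this method in \cite{PS,NTV}; the argument below is a single-threshold version of the one for \cite[Lemma 2.1]{NTV}.

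\begin{lemma}\label{lem:iid}
Let $X_1,\ldots,X_\ell$ be independent uniformly random elements of a set $B\subseteq\F_p$ of size $M\geqslant2$. For every positive integer $h$ and every $z\in\F_p$, we have
$$\Prob(X_1+\cdots+X_\ell=z)\leqslant\frac1p+\frac{3}{hM}+e^{-\ell/(8h^2)}.$$
\end{lemma}

\begin{proof}
Let $X,X'$ be independent and uniform on $B$. For $\xi\in\F_p$, set $\varphi(\xi)\vcentcolon=\E\, e^{2\pi i\xi X/p}$ and
$$\rho(\xi)\vcentcolon=\left(1-|\varphi(\xi)|^2\right)^{1/2}=\left(\tfrac12\,\E\,\big|e^{2\pi i\xi(X-X')/p}-1\big|^2\right)^{1/2}.$$
Since $|ww'-1|\leqslant|w-1|+|w'-1|$ when $|w|=|w'|=1$, the triangle inequality in $L^2$ gives $\rho(\xi+\xi')\leqslant\rho(\xi)+\rho(\xi')$.

Let $S\vcentcolon=\{\xi:\rho(\xi)\leqslant1/(2h)\}$, which contains $0$. On $hS$ we have $\rho\leqslant1/2$ and hence $|\varphi|^2\geqslant3/4$. Parseval's identity $\sum_\xi|\varphi(\xi)|^2=p/M$ now shows that $|hS|\leqslant4p/(3M)<p$. By Cauchy--Davenport,
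$$\frac{|S|}{p}\leqslant\frac1p+\frac{3}{hM}.$$
Outside $S$ we have $|\varphi|^\ell=(1-\rho^2)^{\ell/2}\leqslant e^{-\ell/(8h^2)}$. The lemma follows because, by Fourier inversion, the probability in question is at most $p^{-1}\sum_\xi|\varphi(\xi)|^\ell$.
\end{proof}

A sample of size $\sqrt N/2$ hardly notices whether it is drawn with replacement, and this is enough for us.

\begin{lemma}\label{lem:Q}
For $2\leqslant N\leqslant p$, we have $Q(N)\ll N^{-1/5}+N/p$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Taking complements gives $q(N,m)=q(N,N-m)$, so it suffices to sum over $m\leqslant N/2$. Put $\ell\vcentcolon=\lfloor\sqrt N/2\rfloor$, and draw the $m$ elements one at a time.

If $m<\ell$, condition on all draws but the last. At most one of the remaining elements gives the required sum, so $q(N,m)\leqslant2/N$. These terms contribute at most $N^{-1/2}$.

If $m\geqslant\ell$, condition on all but the last $\ell$ draws. These last draws are a sample without replacement from a set of size $M\geqslant N/2$. Now $\ell$ independent draws from that set are distinct with probability at least $1-\ell^2/(2M)\geqslant1/2$, so passing to independent draws costs at most a factor of $2$. Lemma~\ref{lem:iid} with $h\vcentcolon=\lfloor N^{1/5}\rfloor$ gives $q(N,m)\ll1/p+N^{-6/5}$, and there are at most $N$ such terms.
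\end{proof}

\section{Repairing an ordering}\label{sec:repair}

This section is deterministic. Fix any ordering $x_1,\ldots,x_n$ of $A$, and write $x(J)\vcentcolon=\sum_{j\in J}x_j$ for $J\subseteq[n]$. A \emph{near-prefix} is a subset of $[n]$ of the form
$$[j]\cup\{k\},\qquad\text{where }0\leqslant j<k\leqslant j+D.$$
Different pairs $(j,k)$ give different sets, and there are at most $D$ near-prefixes of each size.

For $1\leqslant t<n$, define the \emph{window} $W_t\vcentcolon=\{t+1,\ldots,t+D\}\cap[n]$, and consider the sums
\begin{equation}\label{eq:window}
x([j]\cup\{k\})-x([t]),\qquad\text{where }t\leqslant j<k\text{ and }k\in W_t.
\end{equation}
There are at most $D^2$ of them, and they involve only the entries indexed by $W_t$. Let $Z_t$ be the set of their values. Call $t$ \emph{regular} if $t+D\leqslant n$ and the sums \eqref{eq:window} are pairwise distinct, and \emph{irregular} otherwise.

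\begin{definition}
There is a \emph{Type I obstruction} at $t$ if $t$ is irregular and $x(J)=x([t+1])$ for some near-prefix $J\subseteq[t]$. There is a \emph{Type II obstruction} at $t$ if $t$ is regular and there are near-prefixes $J_0\subsetneq\cdots\subsetneq J_r\subseteq[t]$ with $|J_r\setminus J_0|\leqslant n/2$ such that
\begin{equation}\label{eq:chain}
x(J_i\setminus J_{i-1})\in Z_t-Z_t\qquad\text{for all }1\leqslant i\leqslant r.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:repair}
If $x_1,\ldots,x_n$ has no obstruction of either type, then $A$ has a valid ordering.
\end{lemma}

\begin{proof}
Call an ordering of the index set $[t]$ \emph{good} if its nonempty initial segments, viewed as sets $J$, are near-prefixes with pairwise distinct sums $x(J)$. The ordering of $[1]$ is good. Take a good ordering of $[t]$ with $t\leqslant n$ as large as possible, and call its nonempty initial segments \emph{old}. If $t=n$, then we are done, so suppose that $t<n$.

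For $k\in W_t$, append the indices $k,t+1,t+2,\ldots,k-1$ (just $t+1$ if $k=t+1$). The result is an ordering of $[k]$ whose new initial segments are the near-prefixes $[j]\cup\{k\}$ with $t\leqslant j<k$. By the maximality of $t$, it must have a repeated sum.

If $t$ is irregular, take $k=t+1$. The only new segment is $[t+1]$, so it has the same sum as an old segment. This is a Type I obstruction.

If $t$ is regular, then all of the new segments, over all $k\in W_t$, have distinct sums. So each of the $D$ choices of $k$ has a new segment whose sum equals that of an old segment, and different choices of $k$ give different old segments. We obtain $D=2r+1$ old segments $J_0\subsetneq\cdots\subsetneq J_{2r}$, all with sums in $x([t])+Z_t$. Hence $x(J_i\setminus J_{i-1})\in Z_t-Z_t$ for $1\leqslant i\leqslant2r$. One of the disjoint sets $J_r\setminus J_0$ and $J_{2r}\setminus J_r$ has size at most $n/2$, and the corresponding half of the chain gives a Type II obstruction.
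\end{proof}

\section{Randomizing the ordering}\label{sec:random}

Now suppose that $n\leqslant p/(\log p)^6$, and let $x_1,\ldots,x_n$ be a uniformly random ordering of $A$. Since $n/p\leqslant(\log n)^{-6}$, Lemma~\ref{lem:Q} gives
\begin{equation}\label{eq:eps}
\varepsilon\vcentcolon=\max_{n/3\leqslant N\leqslant n}Q(N)\ll(\log n)^{-6},\qquad\text{and so}\qquad D^5\varepsilon=o(1).
\end{equation}
For each type of obstruction, we will first reveal the entries in the window $W_t$. This determines $Z_t$ and whether $t$ is regular, and it leaves the other entries in uniformly random order.

\begin{lemma}\label{lem:typeI}
The probability that there is a Type I obstruction is $o(1)$.
\end{lemma}

\begin{proof}
We first count the irregular values of $t$. Let $t\leqslant n-D$. Given two of the sums \eqref{eq:window}, some entry of the window occurs in exactly one of them. Conditioning on the other $D-1$ entries of the window, we see that the two sums agree with probability at most $1/(n-D+1)\leqslant2/n$. There are at most $D^4/2$ pairs of sums, so $t$ is irregular with probability at most $D^4/n$. Including the values $t>n-D$, the expected number of irregular $t$ is at most $D^4+D\leqslant2D^4$.

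Next, fix any $t$ and reveal its window. There remain $N\geqslant\max(t,n-D)$ unrevealed elements. For a near-prefix $J\subseteq[t]$, the equation $x(J)=x([t+1])$ says that
$$x([t]\setminus J)=-x_{t+1}.$$
This is impossible if $J=[t]$, as $0\notin A$. Otherwise $m\vcentcolon=t-|J|$ satisfies $1\leqslant m<N$, and the equation has conditional probability at most $q(N,m)$. Each $m$ arises from at most $D$ sets $J$, so the conditional probability that some $J$ satisfies the equation is at most $DQ(N)\leqslant D\varepsilon$.

Summing over $t$, we bound the probability of a Type I obstruction by $2D^4\cdot D\varepsilon=o(1)$.
\end{proof}

\begin{lemma}\label{lem:typeII}
The probability that there is a Type II obstruction is $o(1)$.
\end{lemma}

\begin{proof}
Fix $t\leqslant n-D$ and reveal its window, so that $Z_t-Z_t$ is a fixed set of size at most $D^4$. Consider near-prefixes $J_0\subsetneq\cdots\subsetneq J_r\subseteq[t]$ with $|J_r\setminus J_0|\leqslant n/2$, and put
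$$m_i\vcentcolon=|J_i\setminus J_{i-1}|,\qquad N_i\vcentcolon=n-D-|J_{i-1}\setminus J_0|.$$
Note that $N_i-m_i\geqslant n/2-D\geqslant n/3$. Reveal the entries indexed by $J_1\setminus J_0,\ldots,J_r\setminus J_{r-1}$ in turn. At step $i$ we see a uniformly random $m_i$-element subset of the $N_i$ elements not yet revealed. So \eqref{eq:chain} holds with conditional probability at most
$$\prod_{i=1}^rD^4q(N_i,m_i).$$

Once $J_0,\ldots,J_{i-1}$ are chosen, $N_i$ is fixed, and each value of $m_i$ arises from at most $D$ sets $J_i$. The sum of the $i$-th factor over $J_i$ is therefore at most $D^5Q(N_i)\leqslant D^5\varepsilon$. Sum over $J_r,J_{r-1},\ldots,J_1$ in this order, and then over the at most $Dn$ choices of $J_0$ and at most $n$ choices of $t$. By \eqref{eq:eps}, for large $n$ the total is at most
\[
Dn^2(D^5\varepsilon)^r\leqslant Dn^2e^{-r}\leqslant D/n=o(1).\qedhere
\]
\end{proof}

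\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:typeI} and~\ref{lem:typeII}, there is an absolute constant $n_0$ such that, if $n_0\leqslant|A|\leqslant p/(\log p)^6$, then some ordering of $A$ has no obstruction. Lemma~\ref{lem:repair} then provides a valid ordering. Once $p>n_0^{n_0}$, Lemma~\ref{lem:bounded} covers all smaller nonempty sets.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

Bedert and Kravitz \cite{BK} point out two strengthenings of their theorem. Both hold in the range of Theorem~\ref{thm:main}.

\begin{itemize}
\item \emph{The ordering can be taken to be two-sided valid.} Suppose first that $A$ is large and has non-zero sum. With probability at least $1-Q(n)=1-o(1)$, none of $x([1]),\ldots,x([n])$ vanishes. Now count $\emptyset$ as a near-prefix and as an initial segment in Section~\ref{sec:repair}. The only new Type I obstruction is $x([t+1])=0$, which we have just excluded, and Lemma~\ref{lem:typeII} gains one choice of $J_0$. We obtain an ordering whose partial sums are distinct and non-zero. If $A$ has sum zero, apply this to $A\setminus\{a\}$ for any $a\in A$ and put $a$ last. Sets of bounded size are covered by Lemma~\ref{lem:bounded}.

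\item \emph{One may replace $\F_p$ by any abelian group $G$ whose non-zero elements all have order at least $p$.} We may assume that $G$ is finite, by passing to the subgroup generated by $A$ and reducing its free part modulo a large prime. Only Lemmas~\ref{lem:bounded} and~\ref{lem:iid} need changes.

In Lemma~\ref{lem:iid}, the set $S$ now lies in the dual group, and Parseval gives $|hS|\leqslant4|G|/(3M)$. Let $H$ be the stabilizer of $hS$. If $S\subseteq H$, then $H=hS$ is a proper subgroup, so $|S|\leqslant|G|/p$. Otherwise $|S+H|\geqslant2|H|$, and Kneser's theorem (see \cite{TV}) gives $|hS|\geqslant h|S+H|-(h-1)|H|\geqslant h|S|/2$. In both cases $|S|/|G|\leqslant1/p+3/(hM)$, as required.

In Lemma~\ref{lem:bounded}, which we need only for $p$ large in terms of $n$, replace the pigeonhole step by a theorem of Lev \cite{lev}: for $t\geqslant2$, any subset of $G$ of size at most $\lceil\log_tp\rceil$ is Freiman $t$-isomorphic to a set of integers. Apply this to $A\cup\{0\}$ with $t=n+1$, and translate so that $0$ maps to $0$.
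\end{itemize}

We close with two questions.

\begin{itemize}
\item Our logarithmic loss comes from taking $D$ large enough to rule out a Type II obstruction at every $t$ simultaneously. Can a similarly short argument reach $|A|\leqslant cp$ for an absolute constant $c>0$?
\item When $|A|$ is comparable to $p$, the quantity $Q(|A|)$ is no longer small. Is there an equally simple proof for dense sets, in place of the absorption argument of \cite{BBKMM}?
\end{itemize}

\end{document}
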